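\documentclass[11pt]{article}
\usepackage[textwidth=5.5in,textheight=9in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{plain}[theorem]{}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{Supersingular quintic surfaces\\ in every positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every prime $p$ we construct a smooth quintic surface over
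$\bar\F_p$ whose Picard number equals its second Betti number, $53$.
For $p\equiv1\pmod 5$, where the Fermat quintic is of no use, we classify
and count the supersingular quintics of the form $f(x,y)=g(z,w)$. Their
N\'eron--Severi lattices have discriminant $p^{12}$.
\end{abstract}
\tableofcontents

\subsection*{Introduction}

A smooth projective surface $X$ over $k=\bar\F_p$ is \emph{supersingular} if
its Picard number $\rho(X)$ equals $b_2(X)$. The existence problem for
supersingular curves of a given genus has a counterpart for surfaces: given
$d$, is there a smooth supersingular surface of degree $d$ in $\PP^3$ in
every positive characteristic? For $d\le3$ the surfaces are rational, and
for $d=4$ they are K3 surfaces. We solve the problem for $d=5$, the first
degree in which they are of general type. Here $b_2=53$, whereas in
characteristic zero the largest Picard number is $45$ (Sch\"utt 2011).

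The Fermat quintic is supersingular exactly when $p\equiv2,3,4\pmod5$
(Shioda and Katsura 1979). Other Delsarte quintics can be tested with the
algorithm of Shioda 1986. However, there are only finitely many of them, and
none is supersingular when $p\equiv1$ modulo a certain fixed integer. To
reach all primes, we let the equation depend on $p$.

\begin{theorem}\label{main}
For every prime $p$, there is a smooth quintic surface in
$\PP^3_{\bar\F_p}$ with Picard number $53$.
\end{theorem}

Let $p\equiv1\pmod5$, and let $f$ be a squarefree binary quintic form over
$k$. The smooth plane curve
\[
C_f\colon\quad u^5=f(x,y)
\]
has genus $6$ and $p$-rank at least $3$ (see \ref{groups}). We call $f$
\emph{basic} if the $p$-rank is $3$. Two squarefree binary quintics define a
smooth quintic surface
\[
X_{f,g}\colon\quad f(x,y)=g(z,w).
\]

\begin{theorem}\label{split}
Let $p\equiv1\pmod5$, and put $n=(p-1)(p^2-1)/600$.
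\begin{enumerate}
\item[(a)] The surface $X_{f,g}$ is supersingular if and only if both $f$ and
$g$ are basic.
\item[(b)] There are exactly $n$ basic quintics up to the action of
$\mathrm{GL}_2(k)$, and exactly $n(n+1)/2$ supersingular surfaces $X_{f,g}$
up to isomorphism.
\item[(c)] For each of these surfaces, $\NS^\vee/\NS\cong(\Z/p\Z)^{12}$.
\end{enumerate}
\end{theorem}

The curves $C_f$ are never supersingular for these primes. When $f$ is basic,
the four eigenspaces of $\mu_5$ in the cohomology of $C_f$ are isoclinic, of
slopes $0,\frac13,\frac23,1$. Only tensor products of eigenspaces with
complementary slopes occur in the cohomology of $X_{f,g}$.

\subsection*{Remarks}

\begin{plain}
The curves $C_f$ form one of the special families of Shimura 1964. The Newton
polygons in such families were studied by Li, Mantovan, Pries, and Tang
(2019), and we claim no novelty for the existence of a basic quintic. We use
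their idea that an indecomposable Newton polygon cannot occur on the
boundary. Our count is a two-dimensional version of the count of
supersingular elliptic curves by means of the Hasse invariant. The map from
$C_f\times C_g$ to $X_{f,g}$ is the one used for Fermat surfaces in Shioda and
Katsura 1979.
\end{plain}

\begin{plain}
De Jong has asked about positive-dimensional families of supersingular
quintics; see Urbanik and Yang 2026, Question 1.8. That is a different
problem from ours. Theorem \ref{split} shows that the surfaces $X_{f,g}$ give
no such family when $p\equiv1\pmod 5$.
\end{plain}

\begin{plain}
The method is special to $d=5$, where the number of conditions needed to make
all the eigenspaces isoclinic equals the number of moduli of $f$. We do not
solve the existence problem for any $d\ge6$.
\end{plain}

\subsection*{Outline of the article}

Section 1 recalls a criterion for supersingularity. In \S2 we decompose the
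$p$-divisible group of $C_f$, and in \S3 we count the basic quintics. Theorem
\ref{split} is proved in \S4. In \S5 we treat $p=5$ and complete the proof of
Theorem \ref{main}. The last section gives consequences over finite fields.

\subsection*{Notations}

Varieties are over $k=\bar\F_p$ unless we say otherwise, and $\ell$ is a
prime different from $p$. We write $\Omega=x\,dy-y\,dx$, and
$\langle t\rangle$ is the fractional part of $t$. Dieudonn\'e modules are
contravariant, so an isoclinic $p$-divisible group of dimension $e$ and
height $h$ has slope $e/h$. In \S\S2--4 we assume that $p\equiv1\pmod5$. The
group $\mu_5$ then lies in $\F_p^\times$, and we embed it in $\Z_p^\times$ by
the Teichm\"uller lift.

\section{Supersingular surfaces}

This section collects standard facts about a smooth projective surface $X$.

\begin{plain}\label{slopes}
Choose a model of $X$ over $\F_q$. The Frobenius map has the same
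characteristic polynomial on $H^2(X,\Q_\ell)$ and on
$H^2_{\mathrm{crys}}(X)_\Q$, and this polynomial has integer coefficients
(Deligne 1974; Katz and Messing 1974). Its roots $\alpha$ satisfy
$\alpha\bar\alpha=q^2$. Their valuations at any place above $p$, normalized
so that $q$ has valuation $1$, are the slopes of $H^2_{\mathrm{crys}}(X)_\Q$.
\end{plain}

\begin{proposition}\label{criterion}
Suppose that there is a dominant rational map to $X$ from a product of two
curves. Then $X$ is supersingular if and only if all the slopes of
$H^2_{\mathrm{crys}}(X)_\Q$ are $1$.
\end{proposition}

\begin{proof}
Divisor classes have slope $1$, which gives the necessity. Conversely, if all
slopes are $1$, then each $\alpha/q$ is an algebraic integer whose conjugates
have absolute value $1$. It is therefore a root of unity, and we may enlarge
$\F_q$ so that all $\alpha$ equal $q$. The group $H^2(X,\Q_\ell)$ embeds in
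the cohomology of a blow-up of a product of curves, and so Frobenius acts
semisimply on it. Hence all of $H^2(X,\Q_\ell(1))$ is Galois invariant. The
Tate conjecture for divisors holds for products of curves (Tate 1966, Theorem
4) and for the surfaces they dominate (Tate 1994, \S5). Thus
$\rho(X)=b_2(X)$.
\end{proof}

\begin{plain}\label{disc}
Let $N=\NS(X)/\text{torsion}$ with its intersection form, and put
$\Delta(X)=N^\vee/N$. Blowing up a point adds an orthogonal summand generated
by a class of square $-1$. Therefore $\Delta(X)$ and $b_2(X)-\rho(X)$ are
birational invariants. The cokernel of
$\NS(X)\otimes\Z_\ell\to H^2(X,\Z_\ell(1))$ is the torsion-free group
$T_\ell\Br(X)$. If $X$ is supersingular, this cokernel is zero, and Poincar\'e
duality shows that $\Delta(X)$ is a $p$-group.
\end{plain}

\begin{plain}\label{quintic}
A smooth quintic $X\subset\PP^3$ has $\omega_X=\OO_X(1)$, $b_2(X)=53$,
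$H^1(X,\OO_X)=0$, and $\chi(X,\OO_X)=5$. Its Picard group is torsion-free.
Every isomorphism between two such surfaces is induced by an automorphism of
$\PP^3$.
\end{plain}

\section{The $p$-divisible group of a binary quintic}

\begin{plain}\label{eigen}
Let $f$ be a binary quintic whose roots have multiplicity at most $2$, and let
$m\in\{3,4,5\}$ be the number of distinct roots. The curve $C_f$ is integral,
and $\zeta\in\mu_5$ acts on it by $u\mapsto\zeta u$. We let $\mu_5$ act on
functions, differentials, and Picard groups by pullback. A subscript $a$
denotes the part on which $\zeta$ acts as $\zeta^a$. The direct image of
$\OO_{C_f}$ on $\PP^1$ is $\bigoplus_{a=0}^4\OO(-a)u^a$, and so
\begin{equation}\label{lie}
H^1(C_f,\OO)_a=H^1(\PP^1,\OO(-a))\,u^a .
\end{equation}
This has dimension $a-1$ for $1\le a\le4$.

The normalization $\tilde C_f$ is totally ramified over the $m$ roots, and so
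it has genus $2(m-2)$. Let $J_f=\Pic^0(\tilde C_f)$. The quotient of
$\tilde C_f$ by $\mu_5$ is $\PP^1$, and the characteristic polynomial of a
generator of $\mu_5$ on $J_f$ has integer coefficients. This polynomial is
therefore $(T^4+T^3+T^2+T+1)^{m-2}$. It follows that
\begin{equation}\label{height}
J_f[p^\infty]=G_1(f)\times G_2(f)\times G_3(f)\times G_4(f),
\qquad \operatorname{height}G_a(f)=m-2,
\end{equation}
where $G_a(f)=J_f[p^\infty]_a$. The principal polarization is invariant under
$\mu_5$, and so it identifies $G_{5-a}(f)$ with the dual of $G_a(f)$.
\end{plain}

\begin{plain}\label{groups}
Suppose that $f$ is squarefree. Then $G_a(f)$ has height $3$ and dimension
$a-1$. Thus $G_1(f)$ is \'etale and $G_4(f)$ is multiplicative, and the
$p$-rank of $C_f$ is at least $3$.

If $G_2(f)$ is connected, then it is the one-dimensional formal group of
height $3$, which is unique up to isomorphism. In this case each $G_a(f)$ is
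isoclinic of slope $(a-1)/3$, and the $p$-rank is $3$. If $G_2(f)$ is not
connected, then it is not isoclinic, and the $p$-rank exceeds $3$. Therefore
\[
f\text{ is basic}\iff G_2(f)\text{ is connected}\iff
G_2(f)\text{ is isoclinic}.
\]
\end{plain}

\begin{plain}\label{formal}
Let $f$ be a family of quintics as in (\ref{eigen}), parametrized by a
$k$-variety $S$. Then $\Pic^0(C_f/S)$ is a smooth group scheme. Its formal
completion along the zero section is a module over $\Z_p[\mu_5]$, and so it
is the product of its eigencomponents. Each of them is a smooth formal group.
Let $\mathcal G_f$ be the component with $a=2$. By (\ref{lie}) it has
dimension one. Its formation commutes with base change. By Serre duality, its
sheaf $\omega$ of invariant differentials is generated by the section
$\Omega/u^2$ of the dualizing sheaf of $C_f$.
\end{plain}

\begin{lemma}\label{boundary}
Let $f$ be a binary quintic over $k$ whose roots have multiplicity at most
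$2$. Then $\mathcal G_f$ has height at least $3$ if and only if $f$ is
squarefree and basic.
\end{lemma}

\begin{proof}
Let $P\in\PP^1$ be a root of multiplicity $e$. At the point of $\tilde C_f$
above $P$, a local function $\varphi u^2$ with $\varphi\in k(\PP^1)$ has order
$5\ord_P\varphi+2e$. As $2e<5$, it is regular if and only if $\varphi$ is
regular at $P$. Hence $H^1(C_f,\OO)_2\to H^1(\tilde C_f,\OO)_2$ is an
isomorphism. The homomorphism $\Pic^0(C_f)\to J_f$ therefore identifies
$\mathcal G_f$ with the formal group of $G_2(f)$. By (\ref{height}), its
height is at most $m-2$. The height is $3$ exactly when $m=5$ and $G_2(f)$ is
connected.
\end{proof}

\section{The number of basic quintics}

\subsection*{Hasse invariants on the quintic del Pezzo surface}

\begin{plain}\label{hasse}
A one-dimensional formal group over an $\F_p$-scheme, with sheaf of invariant
differentials $\omega$, has functorial Hasse invariants $v_1$ and $v_2$. The
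first is a section of $\omega^{p-1}$, and the second is a section of
$\omega^{p^2-1}$ on the zero scheme of $v_1$. In a local coordinate $T$ they
are the coefficients of $T^p$ and $T^{p^2}$ in $[p](T)$. Their common zeros
are the points where the height is at least $3$. For a formal group of height
$3$ over $k$, the universal deformation ring in characteristic $p$ is
$k[[t_1,t_2]]$, and $v_1,v_2$ generate its maximal ideal (Lubin and Tate
1966).
\end{plain}

\begin{plain}\label{dp}
Let $A$ be the variety of $5$-tuples $(l_1,\dots,l_5)$ of nonzero linear forms
in $x,y$, no three of which are proportional. Its quotient by
$\Gamma=\mathrm{SL}_2\times\mathbb G_m^5$ is the projective surface
\[
Q=(\PP^1)^5/\!/\mathrm{SL}_2\cong\bar M_{0,5},
\]
and $A\to Q$ is a torsor under $\Gamma/\{\pm1\}$. The surface $Q$ is the del
Pezzo surface of degree $5$. The line bundle $L$ on $Q$ corresponding to
functions of degree $2$ in each $l_i$ is its anticanonical bundle. In
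particular, $L$ is ample and $L^2=5$. These facts are classical; see Dolgachev
and Ortland 1988, and Skorobogatov 1993 for an arbitrary base field. The
tuples with squarefree product lie over the open subset $M_{0,5}$.
\end{plain}

\begin{proposition}\label{count}
Exactly $(p-1)(p^2-1)/5$ points of $M_{0,5}$ correspond to basic quintics.
\end{proposition}

\begin{proof}
Apply (\ref{formal}) to the family $f=l_1\cdots l_5$ on $A$. The action of
$\mathrm{SL}_2$ lifts to the family of curves, fixing $u$ and $\Omega$. The
substitution $l_i\mapsto t_i^5l_i$ lifts by $u\mapsto t_1\cdots t_5u$. Hence
a section $\varphi\cdot(\Omega/u^2)^{\otimes5}$ of $\omega^5$ is invariant
exactly when $\varphi$ is invariant under $\mathrm{SL}_2$ and has degree $2$
in each $l_i$. In other words, $\omega^5$ descends to $L$. By functoriality,
$v_1$ descends to a section of $L^{(p-1)/5}$ on $Q$, and $v_2$ descends to a
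section of $L^{(p^2-1)/5}$ on the zero scheme of $v_1$.

Let $Z\subset Q$ be the scheme of common zeros. By Lemma \ref{boundary}, it
lies in $M_{0,5}$, and its points are those to be counted. We claim that $Z$
is reduced of dimension zero. Granting this, we have
\[
\#Z=\frac{p-1}5\cdot\frac{p^2-1}5\cdot L^2=\frac{(p-1)(p^2-1)}5 .
\]

Let $P\in Z$, and choose a section of $A\to Q$ over the completion of $Q$ at
$P$. It defines a deformation of a curve $C=C_f$, and hence one of
$G_2(f)$. By (\ref{hasse}), the claim will follow if the Kodaira--Spencer map
of the latter deformation is an isomorphism. The Kodaira--Spencer map of the
family of curves identifies $T_PQ$ with
\[
H^1(C,T_C)^{\mu_5}=H^1\bigl(\PP^1,T_{\PP^1}(-\operatorname{div}f)\bigr).
\]
The transpose of the Kodaira--Spencer map of a Jacobian is multiplication of
differentials. For the factor $G_2(f)$, whose dual is $G_3(f)$, it is the map
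\begin{equation}\label{ks}
H^0(C,\omega_C)_{-2}\otimes H^0(C,\omega_C)_{-3}\longrightarrow
H^0(C,\omega_C^{2})^{\mu_5}=T_P^*Q .
\end{equation}
The two factors on the left have the bases $\Omega/u^2$ and
$x\Omega/u^3$, $y\Omega/u^3$. The products $x\Omega^2/f$ and $y\Omega^2/f$ form
a basis for the quadratic differentials on $\PP^1$ with at most simple poles
at the roots of $f$, which is the space on the right. So (\ref{ks}) is an
isomorphism.
\end{proof}

\subsection*{Forgetting the order of the roots}

\begin{lemma}\label{free}
No nontrivial automorphism of $\PP^1$ preserves the set of roots of a basic
quintic.
\end{lemma}

\begin{proof}
A five-element set preserved by an automorphism of order $3$ or $5$ is
projectively equivalent to $\{0,\infty\}\cup\mu_3$ or to $\mu_5$. Both are
preserved by $t\mapsto1/t$. As the stabilizer embeds in $S_5$, it suffices to
exclude involutions.

An involution preserving the roots of $f$ lifts to an involution $\tau$ of
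$C_f$ commuting with $\mu_5$. If $f$ is basic, then $\End G_2(f)$ is an order
in a division algebra, and so $\tau$ acts on $G_2(f)$ as $\pm1$. It acts with
the same sign on the dual group $G_3(f)$. By (\ref{ks}), it acts trivially on
$T_P^*Q$. This is impossible: $S_5$ acts faithfully on $Q$, and in odd
characteristic a nontrivial involution of a smooth connected variety acts
nontrivially on the cotangent space at each fixed point.
\end{proof}

\begin{corollary}\label{number}
Up to the action of $\mathrm{GL}_2(k)$, there are $(p-1)(p^2-1)/600$ basic
quintics. None is a sum of two fifth powers of linear forms.
\end{corollary}

\begin{proof}
The classes are the orbits of $S_5$ on the set counted in Proposition
\ref{count}, and the action is free by Lemma \ref{free}. The same lemma
excludes $x^5+y^5$.
\end{proof}

\section{The surfaces $f(x,y)=g(z,w)$}

In this section $f$ and $g$ are squarefree binary quintics. By Euler's
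identity, the partial derivatives of $f(x,y)-g(z,w)$ vanish simultaneously
only at the origin, and so $X_{f,g}$ is smooth.

\subsection*{A birational model}

\begin{plain}\label{model}
Write $C_g$ as $v^5=g(z,w)$. The formula
\[
\bigl((x:y:u),(z:w:v)\bigr)\longmapsto(xv:yv:zu:wu)
\]
defines a rational map $C_f\times C_g\dashrightarrow X_{f,g}$. The fibre over
a general point $(x:y:z:w)$ consists of the five points
$((x:y:u),(z:w:u))$ with $u^5=f(x,y)$. Thus the map identifies $X_{f,g}$
birationally with the quotient of $C_f\times C_g$ by the diagonal action of
$\mu_5$.

This action has $25$ fixed points, given by $u=v=0$, and it is scalar on the
tangent space at each of them. Let $Y$ be the blow-up of these points. The
fixed locus on $Y$ is a smooth divisor, and so $S=Y/\mu_5$ is a smooth
projective surface birational to $X_{f,g}$.
\end{plain}

\begin{plain}\label{kunneth}
Let $M_a(f)$ be the isocrystal of $G_a(f)$. The $M_a(f)$ are the eigenspaces
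of $\mu_5$ in $H^1_{\mathrm{crys}}(C_f)_\Q$, and $\mu_5$ acts trivially on
$M_a(f)\otimes M_b(g)$ exactly when $a+b=5$. The K\"unneth formula gives
\begin{equation}\label{h2}
H^2_{\mathrm{crys}}(S)_\Q\cong E\oplus\bigoplus_{a=1}^4M_a(f)\otimes M_{5-a}(g).
\end{equation}
Here $E$ has dimension $27$ and is spanned by the classes of the two fibres
and the $25$ exceptional curves. In particular $b_2(S)=63$.
\end{plain}

\subsection*{Proof of Theorem \ref{split}}

(a) By (\ref{disc}) and Proposition \ref{criterion}, the surface $X_{f,g}$ is
supersingular if and only if all slopes in (\ref{h2}) are $1$. If $f$ and $g$
are basic, then the $a$th summand has slope
\[
\frac{a-1}3+\frac{4-a}3=1 .
\]
Conversely, if a tensor product of two nonzero isocrystals is isoclinic, then
so is each factor. Taking $a=2$ and $a=3$, we find that $M_2(f)$ and $M_2(g)$
are isoclinic. By (\ref{groups}), $f$ and $g$ are basic.

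\medskip
(b) In view of Corollary \ref{number}, we have to show that, for basic $f$
and $g$, the surface $X_{f,g}$ determines the unordered pair of their
classes. By (\ref{quintic}), it determines the form $F=f(x,y)-g(z,w)$ up to a
linear substitution. As $p>5$, the form $F$ corresponds to a symmetric
$5$-linear form $\theta$ on $k^4$. The kernel of $\theta$ is zero because
$X_{f,g}$ is smooth.

The decomposition of $F$ is unique by the following argument of Harrison
(1975). Whenever $F$ is written as a sum of two forms in separate variables,
each of the two projections $e$ satisfies
$\theta(ev_1,v_2,\dots)=\theta(v_1,ev_2,\dots)$. If $e'$ comes from a second
decomposition, then
\[
\theta(ee'v_1,v_2,v_3,\dots)=\theta(v_1,ev_2,e'v_3,\dots)
=\theta(e'ev_1,v_2,v_3,\dots).
\]
Hence $ee'=e'e$, and the two decompositions have a common refinement. A basic
quintic is not a sum of two fifth powers, and so two decompositions of $F$
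into basic quintics coincide.

\medskip
(c) By (\ref{disc}), it suffices to compute the discriminant group of
$\NS(S)\otimes\Z_p$. As $p\ne5$, pullback identifies this module with
$\NS(Y)^{\mu_5}\otimes\Z_p$ and multiplies the form by the unit $5$. The two
fibres and the exceptional curves span a unimodular sublattice of $\NS(Y)$ of
rank $27$. Its orthogonal complement is $\Hom(J_f,J_g)$ with the form
\[
(\varphi,\psi)=-\Tr(\psi^\dagger\varphi),
\]
where $\psi^\dagger\colon J_g\to J_f$ is the dual homomorphism. The invariant
part of the complement is the group $\Lambda$ of homomorphisms commuting with
$\mu_5$. It has rank $\rho(S)-27=36$.

The natural map
\begin{equation}\label{hom}
\Lambda\otimes\Z_p\longrightarrow\bigoplus_{a=1}^4\Lambda_a,\qquad
\Lambda_a=\Hom(G_a(f),G_a(g)),
\end{equation}
is injective. Its cokernel is torsion-free, because a homomorphism that kills
$J_f[p]$ is divisible by $p$. By (\ref{groups}), $G_a(f)\cong G_a(g)$ for all
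$a$. The endomorphism ring of this group is $M_3(\Z_p)$ for $a=1,4$. For
$a=2,3$ it is the maximal order $\OO_D$ in a central division algebra $D$ of
degree $3$ over $\Q_p$. Each $\Lambda_a$ therefore has rank $9$, and
(\ref{hom}) is an isomorphism.

The $a$th component of $\psi^\dagger$ is dual to the $(5-a)$th component of
$\psi$. Hence $\Lambda_a$ is orthogonal to $\Lambda_b$ unless $a+b=5$.
Duality identifies $\Lambda_{5-a}$ with $\Hom(G_a(g),G_a(f))$, and the pairing
between $\Lambda_a$ and $\Lambda_{5-a}$ becomes, up to sign, the reduced trace
pairing on $\End G_a(f)$. For $a=1,4$ this is perfect. For $a=2,3$, let
$\mathfrak m$ be the maximal ideal of $\OO_D$. The dual of $\OO_D$ is
$\mathfrak m^{-2}$, while $\mathfrak m^3=p\OO_D$ and
$\OO_D/\mathfrak m\cong\F_{p^3}$. Each of these two values of $a$ thus
contributes $\mathfrak m^{-2}/\OO_D\cong(\Z/p\Z)^6$ to the discriminant group.
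\qed

\section{The proof of the main theorem}

\subsection*{Characteristic five}

When $p=5$, the surfaces $f(x,y)=g(z,w)$ are singular. We use a Delsarte
surface instead, following the method of Shioda 1986.

\begin{plain}\label{fermat}
Let $\Phi$ be the Fermat surface $s_1^N+s_2^N+s_3^N+s_4^N=0$ with $p\nmid N$.
It is dominated by a product of two Fermat curves. A character of
$\mu_N^4/\mu_N$ is a tuple $b\in(\Z/N\Z)^4$ with sum zero. The primitive part
of $H^2(\Phi,\bar\Q_\ell)$ is the sum of one-dimensional eigenspaces $V(b)$,
one for each character with all $b_i\ne0$. For $q\equiv1\pmod N$, the
Frobenius map of $\F_q$ acts on $V(b)$ by a Jacobi sum. By Stickelberger's
theorem, for a suitable fixed place above $p$, the normalized valuation of
this sum is
\begin{equation}\label{stick}
\frac1{\#H}\sum_{h\in H}\sum_{i=1}^4\Bigl\langle\frac{hb_i}N\Bigr\rangle-1 .
\end{equation}
Here $H$ is the subgroup of $(\Z/N\Z)^\times$ generated by $p$. See Shioda and
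Katsura 1979.
\end{plain}

\begin{proposition}\label{five}
In characteristic $5$, the quintic
\[
X\colon\quad x^4y+y^4z+z^4w+w^4x=0
\]
is smooth and supersingular.
\end{proposition}

\begin{proof}
Call the four monomials $m_1,\dots,m_4$. The partial derivatives are
$4x^3y+w^4$ and its cyclic permutations. At a common zero of these, if one
coordinate vanishes, then all do. If no coordinate vanishes, then
$m_1=m_2=m_3=m_4$, and so $\sum m_i\ne0$. Thus $X$ is smooth.

We have
\[
(z/y)^{51}=m_1m_2^{-13}m_3^{16}m_4^{-4}.
\]
The function field of $X$ is generated by $z/y$ and the ratios $m_i/m_j$,
because $m_2/m_3=y^4/(z^3w)$ and $m_3/m_4=z^4/(w^3x)$. On putting
$m_i=s_i^{51}$, we see that $X$ is birational to the quotient of the Fermat
surface of degree $51$ by the kernel of the character $b=(1,-13,16,-4)$.
Every slope of $X$ other than $1$ is therefore given by (\ref{stick}) for one
of the characters $jb$ with $1\le j\le50$.

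Modulo $51$,
\[
13\equiv5^4,\qquad16\equiv5^8,\qquad4\equiv5^{12},
\]
and so these numbers lie in $H$. For the character $jb$, the double sum in
(\ref{stick}) is consequently
\[
2\sum_{h\in H}\Bigl(\Bigl\langle\frac{hj}{51}\Bigr\rangle+
\Bigl\langle\frac{-hj}{51}\Bigr\rangle\Bigr)=2\,\#H .
\]
All slopes are $1$, and Proposition \ref{criterion} applies.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}

For $p\equiv1\pmod5$, use Theorem \ref{split}. For $p=5$, use Proposition
\ref{five}. For any other prime, $-1$ is a power of $p$ modulo $5$. Then
(\ref{stick}) equals $1$ for $N=5$ and every $b$, and the Fermat quintic is
supersingular by Proposition \ref{criterion}. \qed

\section{Applications to surfaces over finite fields}

A smooth quintic surface over $\F_q$ has at most $1+53q+q^2$ rational points,
by the Riemann hypothesis.

\begin{corollary}
For every prime $p$, there are a power $q$ of $p$ and a smooth quintic surface
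over $\F_q$ with exactly $1+53q+q^2$ rational points.
\end{corollary}

\begin{proof}
Take a surface from Theorem \ref{main}, and choose $\F_q$ so that the surface
and a set of divisors generating its N\'eron--Severi group are defined over
$\F_q$. Frobenius then acts on $H^2$ as $q$. As $b_1=b_3=0$, the Lefschetz
trace formula gives the result.
\end{proof}

\begin{corollary}
Let $p\equiv1\pmod5$, and let $f$ and $g$ be basic. If a model $X_0$ of
$X_{f,g}$ over $\F_q$ has $1+53q+q^2$ rational points, then $\Br(X_0)$ has
order $q^4/p^{12}$. In particular, $q\ge p^3$.
\end{corollary}

\begin{proof}
The hypothesis forces all eigenvalues of Frobenius on $H^2$ to equal $q$.
Frobenius acts on $\NS(X_{f,g})$ with finite order, and hence trivially. Thus
$\NS(X_0)$ has rank $53$ and discriminant $p^{12}$, and the factor of the zeta
function given by $H^2$ is $P_2(t)=(1-qt)^{53}$. The Tate conjecture holds for
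$X_0$ and $p$ is odd, and so the Artin--Tate formula holds (Milne 1975). By
(\ref{quintic}), it reads
\[
1=\lim_{t\to1/q}\frac{P_2(t)}{(1-qt)^{53}}
=\frac{\#\Br(X_0)\cdot p^{12}}{q^{\chi(X_0,\OO)-1}}
=\frac{\#\Br(X_0)\cdot p^{12}}{q^4}.\qedhere
\]
\end{proof}

\section*{Bibliography}
\begingroup
\small\parindent0pt\parskip4pt

Deligne, P. 1974. La conjecture de Weil. I. \emph{Publ. Math. IH\'ES}
43:273--307.

Dolgachev, I. and Ortland, D. 1988. \emph{Point sets in projective spaces and
theta functions}. Ast\'erisque 165.

Harrison, D. K. 1975. A Grothendieck ring of higher degree forms.
\emph{J. Algebra} 35:123--138.

Katz, N. M. and Messing, W. 1974. Some consequences of the Riemann hypothesis
for varieties over finite fields. \emph{Invent. Math.} 23:73--77.

Li, W., Mantovan, E., Pries, R., and Tang, Y. 2019. Newton polygons arising
from special families of cyclic covers of the projective line.
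\emph{Res. Number Theory} 5, article 12.

Lubin, J. and Tate, J. 1966. Formal moduli for one-parameter formal Lie
groups. \emph{Bull. Soc. Math. France} 94:49--59.

Milne, J. S. 1975. On a conjecture of Artin and Tate. \emph{Ann. of Math.}
102:517--533.

Sch\"utt, M. 2011. Quintic surfaces with maximum and other Picard numbers.
\emph{J. Math. Soc. Japan} 63:1187--1201.

Shimura, G. 1964. On purely transcendental fields of automorphic functions of
several variables. \emph{Osaka J. Math.} 1:1--14.

Shioda, T. 1986. An explicit algorithm for computing the Picard number of
certain algebraic surfaces. \emph{Amer. J. Math.} 108:415--432.

Shioda, T. and Katsura, T. 1979. On Fermat varieties. \emph{T\^ohoku Math. J.}
31:97--115.

Skorobogatov, A. N. 1993. On a theorem of Enriques--Swinnerton-Dyer.
\emph{Ann. Fac. Sci. Toulouse Math.} (6) 2:429--440.

Tate, J. 1966. Endomorphisms of abelian varieties over finite fields.
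\emph{Invent. Math.} 2:134--144.

Tate, J. 1994. Conjectures on algebraic cycles in $\ell$-adic cohomology. In
\emph{Motives}, Proc. Sympos. Pure Math. 55, Part 1, pp. 71--83.

Urbanik, D. and Yang, Z. 2026. Special loci in the moduli of curves.
arXiv:2610.08382.

\endgroup
\end{document}
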